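# The asymptotic Hecke algebra of type $B$ with unequal parameters

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $W$ be a finite Coxeter group with a positive weight function $L$. The leading terms of the multiplication in the Hecke algebra define the asymptotic ring $J$, with basis $\{t_w;\,w\in W\}$. It is a direct sum of ideals $J^{\mathbf c}$, one for each two-sided cell $\mathbf c$. For Weyl groups with equal parameters, the following description was conjectured by Lusztig [L1] and proved by Bezrukavnikov, Finkelberg and Ostrik [BFO].

(a) *There are a finite group $G$ and a finite $G$-set $Y$ such that $J^{\mathbf c}$ is the convolution ring $K_G(Y\times Y)$. The $t_w$ correspond to the irreducible equivariant vector bundles.*

The proof uses a monoidal category with Grothendieck ring $J^{\mathbf c}$, and the problem of finding the counterpart of (a) for unequal parameters has remained open. Apart from the dihedral groups and the single group $F_4$, this is a problem about type $B_n$, where $L$ takes a value $b$ on one generator and a value $a$ on the others. For $b>(n-1)a$, Geck and Iancu [GI] showed that the $t_w$ are matrix units up to sign. I know of no earlier description of the based ring for the ratios $b/a=2,3,\dots,n-1$ with $n$ arbitrary.

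In this paper we determine $J$, together with its basis up to sign, in type $B_n$ for all $n,a,b$ (Theorem 2.4). The answer is given by cup diagrams. It follows that every nonzero structure constant is, up to sign, a power of $2$.

It also follows that (a) fails for each of the ratios $2,\dots,n-1$. These are exactly the ratios for which no change of signs in the basis makes the structure constants nonnegative (Theorem 2.7). Statement (a) is replaced by the following one (Theorem 2.8).

(b) *In type $B_n$, for any weight function, there is a surjective ring homomorphism $K_G(Y\times Y)\to J^{\mathbf c}$, with $G$ an elementary abelian $2$-group, which sends each irreducible bundle to $0$ or to some $\pm t_w$.*

Lusztig's construction of $J$ depends on his conjectures P1–P15 [L2, §14]. We use Geck's construction [G], [GJ, §1.5], which needs no hypothesis and gives Lusztig's based ring whenever P1–P15 hold. We neither assume nor prove P1–P15, and we do not treat $F_4$. The integrality of Geck's structure constants is part of what we prove.

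**0.2.** We construct a lattice with an explicit orthonormal basis and show that it is stable under every coefficient of Hoefsmit's seminormal matrices. Each $t_w$ then lies in the lattice and has norm $1$, so it is a basis vector up to sign.

Sums of squares are used in this way in [GI] and in [L3, proof of 2.3]. The planar diagrams of 1.6 are those used by Brundan and Stroppel [BS] for level two cyclotomic algebras. Splitting a generator according to residues is familiar from [BK]. The resulting ring is a form, with through strands, of Khovanov's arc ring [K] in Lee's deformation [Le].

**0.3. Notation.** From now on $W$ is of type $B_n$, with generators $s_0,\dots,s_{n-1}$, where $s_0s_1$ has order $4$. Its length function is $l$. We fix positive integers $b=L(s_0)$ and $a=L(s_k)$ for $k\ge1$.

The Hecke algebra $\mathcal H$ over $\mathbf Z[v,v^{-1}]$ has standard basis $\{T_w\}$, with $(T_s-v^{L(s)})(T_s+v^{-L(s)})=0$. We write $T_k=T_{s_k}$, $q=v^a$ and $\mathcal O=\mathbf R[[v]]$. The linear form $\tau(T_w)=\delta_{w,1}$ satisfies $\tau(T_{w^{-1}}T_{w'})=\delta_{w,w'}$.

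The algebra $\mathbf R((v))\otimes\mathcal H$ is split semisimple. Its simple modules $E^\lambda$ are indexed by the bipartitions $\lambda=(\lambda^+,\lambda^-)$ of $n$. We have
$$\tau=\sum_\lambda S_\lambda^{-1}\operatorname{tr}(\,\cdot\,,E^\lambda),\qquad S_\lambda\in f_\lambda v^{-2\mathbf a_\lambda}(1+v\mathcal O),$$
with $f_\lambda>0$ and $\mathbf a_\lambda\in\mathbf N$. Let $\gamma_{w,w',w''}$ be the constant term of
$$(-1)^{l(ww'w'')}\sum_\lambda f_\lambda^{-1}v^{3\mathbf a_\lambda}\operatorname{tr}(T_wT_{w'}T_{w''},E^\lambda).$$
Geck's algebra $J_{\mathbf R}$ has basis $\{t_w\}$ and product $t_wt_{w'}=\sum_{u}\gamma_{w,w',u^{-1}}t_u$. (The signs of the $t_w$ vary in the literature; this does not affect our statements.) Let $J$ be the $\mathbf Z$-span of the $t_w$.

The transpose of a matrix $\phi$ is written $\phi^*$.

## 1. Preliminaries

**1.1.** A box $p$ in row $j$ and column $j'$ of $\lambda^\epsilon$ has *sign* $\epsilon(p)=\epsilon\in\{\pm1\}$ and *degree* $i(p)=\epsilon b+2a(j'-j)$. We put $\zeta(p)=\epsilon(p)v^{i(p)}$ and
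$$B^\epsilon(\lambda)=\{\epsilon b+a(2\lambda^\epsilon_j-2j+1);\ j\ge1\}.$$
Adding a box of sign $\epsilon$ and degree $i$ amounts to moving an element of $B^\epsilon$ from $i-a$ to the vacant place $i+a$.

Two bipartitions are in the same *family* if they have the same multiset $B^+\sqcup B^-$. We attach integers $d,r$ to a family $\mathcal F$ as follows.

If $a\nmid b$, then $B^+$ and $B^-$ lie in different classes modulo $2a$. Hence $\mathcal F$ has one element, and we put $d=r=0$.

If $a\mid b$, we put $r=b/a$. A *single* is an integer which lies in exactly one of $B^+,B^-$. For some $d\ge0$ there are $d+r$ singles in $B^+$ and $d$ singles in $B^-$. We number the singles $1,\dots,2d+r$ in increasing order. Sending $\lambda$ to its set of singles in $B^-$ identifies $\mathcal F$ with the set of all $d$-element subsets of $[1,2d+r]$.

We need one consequence of Hoefsmit's formula for $S_\lambda$; see [L2, 22.14].

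(a) *For $\lambda\in\mathcal F$ we have $f_\lambda=2^d$, and $\mathbf a_\lambda=\mathbf a_{\mathcal F}$ depends only on $\mathcal F$.*

**1.2.** Let $\mathfrak t$ be a standard bitableau. We write $\epsilon_k(\mathfrak t),i_k(\mathfrak t),\zeta_k(\mathfrak t)$ for the values of $\epsilon,i,\zeta$ on the box containing $k$. We call $(i_1(\mathfrak t),\dots,i_n(\mathfrak t))$ the *degree sequence* of $\mathfrak t$.

The module $E^\lambda$ has a basis $\{e_{\mathfrak t}\}$, indexed by the standard bitableaux of shape $\lambda$, in which
$$T_0e_{\mathfrak t}=\zeta_1(\mathfrak t)e_{\mathfrak t},\qquad T_ke_{\mathfrak t}=\alpha(z)e_{\mathfrak t}+\beta(z)e_{s_k\mathfrak t}\quad(k\ge1).\tag{a}$$
Here $z=\zeta_k(\mathfrak t)/\zeta_{k+1}(\mathfrak t)$, and
$$\alpha(z)=\frac{q-q^{-1}}{1-z},\qquad \beta(z)=q^{-1}+\alpha(z).$$
The last term of (a) is omitted if $s_k\mathfrak t$ is not standard. See [H], [R].

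Let $\mathcal Z$ be the set of ratios $\zeta(p)/\zeta(p')$, where $p,p'$ are boxes which can occur in either order in a standard bitableau. If $\eta v^m\in\mathcal Z$ with $\eta=\pm1$, then $m$ is even. If moreover $\eta=1$, then $|m|\ge4a$. For $z\in\mathcal Z$ we have
$$\beta(z)\beta(z^{-1})=F(z),\qquad\text{where}\quad F(z)=\frac{(1-q^2z)(1-q^{-2}z)}{(1-z)^2}\neq0.\tag{b}$$

**Lemma 1.3.** *For any function $\beta:\mathcal Z\to\mathbf R((v))$ satisfying 1.2(b), the formulas 1.2(a) define a representation isomorphic to $E^\lambda$. If two such functions have ratio in $1+v\mathcal O$, then the two representations are conjugate by a diagonal matrix with entries in $1+v\mathcal O$.*

Let $u$ be the ratio of two such functions, so that $u(z)u(z^{-1})=1$. Fix a standard bitableau $\mathfrak t_0$ of shape $\lambda$. Put $g(\mathfrak t)=\prod u(\zeta(p)/\zeta(p'))$, the product being over the pairs of boxes such that $p$ precedes $p'$ in $\mathfrak t$ and follows $p'$ in $\mathfrak t_0$. If $s_k\mathfrak t$ is standard, then $g(\mathfrak t)/g(s_k\mathfrak t)=u(z)$. Thus passing to the basis $\{g(\mathfrak t)e_{\mathfrak t}\}$ multiplies $\beta$ by $u$. ∎

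**1.4.** We make two choices of $\beta$. In both of them $\beta(-1)=(q+q^{-1})/2$.

Let $z=\eta v^m\in\mathcal Z$ with $m>0$. Then $F(z)\in\kappa_m^2(1+v\mathbf Z[[v]])$, where
$$\kappa_m=\begin{cases}1&\text{if } m>2a,\\ \sqrt2&\text{if } m=2a,\\ v^{m/2-a}&\text{if } m<2a.\end{cases}$$
In the last two cases we have used that $\eta=-1$.

For the first choice, let $\beta(z)=\beta(z^{-1})$ be the square root of $F(z)$ in $\kappa_m(1+v\mathcal O)$. This gives a representation $\rho_1^\lambda$ in which all $T_k$ act by symmetric matrices.

For the second choice, let $\beta(z)=\kappa_m$ and $\beta(z^{-1})=F(z)/\kappa_m$. This gives a representation $\rho^\lambda$. From now on $\beta$ denotes the second choice. Expanding the geometric series, we obtain:

(a) *For fixed $m\ne0$, both $\alpha(\eta v^m)$ and $\beta(\eta v^m)/\kappa_{|m|}$ are given by Laurent series in $v$ whose coefficients are integer polynomials in $\eta$.*

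Let $A$ be the direct sum, over $\lambda$, of the algebras of real matrices indexed by the standard bitableaux of shape $\lambda$. We give $A$ the inner product
$$\langle\phi,\psi\rangle=\sum_\lambda f_\lambda^{-1}\operatorname{tr}(\phi_\lambda^*\psi_\lambda).$$
The next lemma is Geck's description of $J_{\mathbf R}$ by leading matrix coefficients [G]. We include the short argument.

**Lemma 1.5.** *The matrices $(-1)^{l(w)}v^{\mathbf a_\lambda}\rho^\lambda(T_w)$ have entries in $\mathcal O$. Let $m_w\in A$ be the collection of their constant terms. Then $\{m_w;\,w\in W\}$ is an orthonormal basis of $A$ and $m_w^*=m_{w^{-1}}$. The map $t_w\mapsto m_w$ is an algebra isomorphism $J_{\mathbf R}\to A$.*

By Lemma 1.3 we may replace $\rho^\lambda$ by $\rho_1^\lambda$. Since $\rho_1^\lambda(T_w)^*=\rho_1^\lambda(T_{w^{-1}})$, we have
$$\sum_\lambda S_\lambda^{-1}\operatorname{tr}\big(\rho_1^\lambda(T_w)^*\rho_1^\lambda(T_{w'})\big)=\delta_{w,w'}.$$
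For $w=w'$ the left side is a sum of terms $S_\lambda^{-1}c^2$, with $c$ a matrix entry. Each nonzero term has positive lowest coefficient, so each term lies in $\mathcal O$. This gives the first assertion.

Taking constant terms gives $\langle m_w,m_{w'}\rangle=\delta_{w,w'}$. As $\dim A=|W|$, the $m_w$ form a basis. Finally $\langle m_u,m_wm_{w'}\rangle=\gamma_{w,w',u^{-1}}$ by the definition in 0.3. ∎

We identify $J_{\mathbf R}$ with $A$, and $t_w$ with $m_w$.

**1.6.** In 1.6–1.9 we assume that $b=ra$. A *site* is an element of $b+a+2a\mathbf Z$.

Let $\mathbf i=(i_1,\dots,i_n)$ be the degree sequence of a standard bitableau. Let $o_k(h)\in\{0,1,2\}$ be the multiplicity of the site $h$ in $B^+\sqcup B^-$ after the first $k$ boxes have been added. It depends only on $\mathbf i$.

We draw a diagram $D_{\mathbf i}$ in $\mathbf R\times[0,n]$. First mark the points $(h,k)$ with $o_k(h)=1$. Then, for each $k\in[1,n]$, do the following.

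- If $h\ne i_k\pm a$ and $(h,k-1)$ is marked, join it vertically to $(h,k)$.
- For each of the two sites $h=i_k\pm a$, exactly one of $(h,k-1)$ and $(h,k)$ is marked. Join these two marked points by an arc $\omega_k$ inside $[i_k-a,i_k+a]\times[k-1,k]$.

The diagram is a disjoint union of simple curves. It has $r$ endpoints at the bottom and $2d+r$ at the top.

An *orientation* of $D_{\mathbf i}$ means an orientation of its curves which points up at all the bottom endpoints.

**Lemma 1.7.** *The standard bitableaux with degree sequence $\mathbf i$ correspond bijectively to the orientations of $D_{\mathbf i}$. A marked point is oriented up if the corresponding single lies in $B^+$, and down if it lies in $B^-$. The two orientations of $\omega_k$ correspond to the two values of $\epsilon_k$.*

At step $k$, an element of $B^\epsilon$ moves from $i_k-a$ to $i_k+a$, where $\epsilon=\epsilon_k$. There are four possibilities.

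| Multiplicities before and after | Ends of $\omega_k$ | Signs of the two singles |
|---|---|---|
| $(1,0)\to(0,1)$ | lower left, upper right | $\epsilon,\ \epsilon$ |
| $(2,1)\to(1,2)$ | lower right, upper left | $-\epsilon,\ -\epsilon$ |
| $(2,0)\to(1,1)$ | upper left, upper right | $-\epsilon,\ \epsilon$ |
| $(1,1)\to(0,2)$ | lower left, lower right | $\epsilon,\ -\epsilon$ |

In each row the two values of $\epsilon$ give exactly the two orientations of $\omega_k$. So a bitableau gives an orientation. Conversely, an orientation determines sets $B^\pm$ at every height, starting from those of the empty bipartition. By the table, each step adds one box. ∎

**1.8.** For degree sequences $\mathbf i,\mathbf j$, let $Z_{\mathbf i,\mathbf j}$ be the set of pairs $(\mathfrak s,\mathfrak t)$ of standard bitableaux of equal shape with degree sequences $\mathbf i,\mathbf j$. Assume that it is nonempty. All the shapes involved then lie in one family.

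Let $D_{\mathbf i,\mathbf j}$ be the union of $D_{\mathbf i}$ and the reflection of $D_{\mathbf j}$ in the line at height $n$. Under the reflection we keep the labels "up" and "down" of the marked points. By Lemma 1.7, $Z_{\mathbf i,\mathbf j}$ is the set of orientations of $D_{\mathbf i,\mathbf j}$ which point up at all $2r$ endpoints.

Since such an orientation exists, every non-closed curve runs from the bottom to the top. These curves are disjoint, so:

(a) *The $j$-th bottom endpoint of $D_{\mathbf i,\mathbf j}$ is joined to the $j$-th top endpoint.*

The closed curves can be oriented independently. Reversing one of them changes the signs $\epsilon_k(\mathfrak s),\epsilon_k(\mathfrak t)$ of exactly those arcs which lie on it. Hence:

(b) *The $2n$ signs $\epsilon_k(\mathfrak s),\epsilon_k(\mathfrak t)$ identify $Z_{\mathbf i,\mathbf j}$ with a coset of a subgroup of $\{\pm1\}^{2n}$. Its cardinality is $2^c$, where $c$ is the number of closed curves of $D_{\mathbf i,\mathbf j}$.*

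**Lemma 1.9.** *Assume that $|i_k-i_{k+1}|=2a$ and that $\epsilon_k(\mathfrak s)\ne\epsilon_{k+1}(\mathfrak s)$ for some $(\mathfrak s,\mathfrak t)\in Z_{\mathbf i,\mathbf j}$. Let $\mathbf i'=s_k\mathbf i$. Then $|Z_{\mathbf i',\mathbf j}|/|Z_{\mathbf i,\mathbf j}|$ is $2$ or $1/2$.*

The bitableau $s_k\mathfrak s$ is standard. Orient $D_{\mathbf i,\mathbf j}$ by $(\mathfrak s,\mathfrak t)$ and $D_{\mathbf i',\mathbf j}$ by $(s_k\mathfrak s,\mathfrak t)$. Steps $k$ and $k+1$ involve three consecutive sites $h_1<h_2<h_3$. The two oriented diagrams agree outside the rectangle $[h_1,h_3]\times[k-1,k+1]$.

In one diagram the multiplicity of $h_2$ first rises, and in the other it first falls. Hence $o_{k-1}(h_2)=o_{k+1}(h_2)=1$. Inside the rectangle, each diagram therefore consists of two paths with the same four ends. These are $y_-=(h_2,k-1)$, $y_+=(h_2,k+1)$, a point $y_1$ over $h_1$ and a point $y_3$ over $h_3$.

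If the move $h_1\to h_2$ comes first, the paths join $y_1$ to $y_-$ and $y_3$ to $y_+$. Otherwise they join $y_3$ to $y_-$ and $y_1$ to $y_+$. Thus we pass from one diagram to the other by removing two oriented paths and joining the start of each to the end of the other.

If the two paths lie on one curve, this splits off a closed curve. If they lie on two curves of which at least one is closed, it lowers the number of closed curves by one. If they lie on two different non-closed curves, it exchanges the top endpoints of those curves. This last case is impossible, because both diagrams satisfy 1.8(a). The result now follows from 1.8(b). ∎

**1.10.** Let $a,b$ be arbitrary again. If $a\nmid b$, the degree of a box determines its sign, so each $Z_{\mathbf i,\mathbf j}$ has at most one element. In that case we take all diagrams to be empty.

Fix a family $\mathcal F$ and let $A_{\mathcal F}$ be the corresponding summand of $A$. We regard its elements as functions of a pair $(\mathfrak s,\mathfrak t)$, where $\mathfrak s$ is the row index. By 1.1(a), the inner product on $A_{\mathcal F}$ is $2^{-d}\sum\phi(\mathfrak s,\mathfrak t)\psi(\mathfrak s,\mathfrak t)$.

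A *monomial* is a product of some of the functions $\epsilon_k(\mathfrak s),\epsilon_k(\mathfrak t)$. Let $\mathcal B$ be the set of functions
$$\pm\big(2^d/|Z|\big)^{1/2}\,\chi\,1_Z,$$
where $Z=Z_{\mathbf i,\mathbf j}$ is nonempty and belongs to $\mathcal F$, $\chi$ is a monomial, and $1_Z$ is the characteristic function of $Z$.

By 1.8(b) and the orthogonality of characters, $\mathcal B$ consists of an orthonormal basis of $A_{\mathcal F}$ and its negatives. Let $\Lambda$ be the lattice spanned by $\mathcal B$. It is stable under pointwise multiplication by monomials.

**Lemma 1.11.** *The unit element of $A_{\mathcal F}$ lies in $\Lambda$.*

Fix $\mathbf i$ and let $c$ be the number of closed curves of $D_{\mathbf i}$. Since $D_{\mathbf i}$ has an orientation, its $r$ bottom endpoints are joined to top endpoints. The other $2d$ top endpoints are joined in pairs. Hence $|Z_{\mathbf i,\mathbf i}|=2^{2c+d}$.

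Choose arcs $\omega_{k_1},\dots,\omega_{k_c}$, one on each closed curve of $D_{\mathbf i}$. The shape of a bitableau determines the orientation of the non-closed curves. So the characteristic function of the diagonal in $Z_{\mathbf i,\mathbf i}$ is
$$2^{-c}\prod_{j=1}^c\big(1+\epsilon_{k_j}(\mathfrak s)\epsilon_{k_j}(\mathfrak t)\big).$$
It lies in $\Lambda$, since $2^{-c}=(2^d/|Z_{\mathbf i,\mathbf i}|)^{1/2}$. Summing over $\mathbf i$ gives the unit element. ∎

**Lemma 1.12.** *Let $\rho_{\mathcal F}=\bigoplus_{\lambda\in\mathcal F}\rho^\lambda$. For $0\le k<n$, left multiplication by the matrix $\rho_{\mathcal F}(T_k)$ preserves $\Lambda((v))$.*

Let $\phi=(2^d/|Z|)^{1/2}\chi1_Z$ with $Z=Z_{\mathbf i,\mathbf j}$. We have $\rho_{\mathcal F}(T_0)\phi=v^{i_1}\epsilon_1(\mathfrak s)\phi$, which settles the case $k=0$.

Let $k\ge1$. Put $m=i_k-i_{k+1}$, $\eta=\epsilon_k(\mathfrak s)\epsilon_{k+1}(\mathfrak s)$ and $Z'=Z_{s_k\mathbf i,\mathbf j}$. Let $\sigma$ be the matrix which sends $e_{\mathfrak s}$ to $e_{s_k\mathfrak s}$ if $s_k\mathfrak s$ is standard, and to $0$ otherwise. Then
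$$\rho_{\mathcal F}(T_k)\phi=\alpha(\eta v^m)\phi+\sigma\big(\beta(\eta v^m)\phi\big).$$
Note that $s_k\mathfrak s$ fails to be standard exactly when $\eta=1$ and $|m|=2a$. There are three cases.

*Case 1: $m=0$.* Consecutive entries cannot lie on the same diagonal of one component, so $\eta=-1$ on $Z$. Thus $\sigma$ permutes $Z$ by negating both $\epsilon_k(\mathfrak s)$ and $\epsilon_{k+1}(\mathfrak s)$. It follows that $\sigma\phi=\pm\phi$, and
$$\rho_{\mathcal F}(T_k)\phi=\Big(\frac{q-q^{-1}}2\pm\frac{q+q^{-1}}2\Big)\phi\in\{q\phi,\,-q^{-1}\phi\}.$$

*Case 2: $m\ne0,\pm2a$.* Here $\kappa_{|m|}$ is a power of $v$, so by 1.4(a) it suffices to show that $\sigma\phi\in\Lambda$ for every $\chi$. Now $\sigma$ is induced by a bijection $Z\to Z'$ which exchanges two of the signs. Hence $\sigma\phi\in\mathcal B$.

*Case 3: $m=\pm2a$.* By 1.4(a) it suffices to show that $\sqrt2\,\sigma\phi\in\Lambda$ for every $\chi$. If $\eta=1$ on all of $Z$, then $\sigma\phi=0$.

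Otherwise $\sigma$ is induced by a bijection from $\{\eta=-1\}\subset Z$ onto $\{\eta=-1\}\subset Z'$. Each of these two subsets is either all or half of the coset which contains it. By Lemma 1.9, exactly one of them is half. Let $\chi'$ be the monomial obtained from $\chi$ by exchanging the two signs.

If $|Z|=2|Z'|$, then $\eta=-1$ on all of $Z'$, and
$$\sqrt2\,\sigma\phi=\big(2^d/|Z'|\big)^{1/2}\chi'1_{Z'}.$$
If $|Z'|=2|Z|$, then
$$\sqrt2\,\sigma\phi=\sqrt2\,\big(2^d/|Z|\big)^{1/2}\chi'\,\frac{1-\eta}2\,1_{Z'}=\big(2^d/|Z'|\big)^{1/2}(\chi'-\eta\chi')1_{Z'}.$$
Both expressions lie in $\Lambda$. ∎

## 2. The main results

**Theorem 2.1.** *There is a partition $W=\bigsqcup_{\mathcal F}\mathbf c_{\mathcal F}$ such that, for each family $\mathcal F$, the set $\{\pm t_w;\,w\in\mathbf c_{\mathcal F}\}$ is the set $\mathcal B$ of 1.10. The lattice $J$ is a subring of $J_{\mathbf R}$ containing $1$.*

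By Lemma 1.12, $\rho_{\mathcal F}(T_w)$ preserves $\Lambda((v))$ for every $w\in W$. Hence each of its coefficients preserves $\Lambda$. By 1.1(a), the component of $t_w$ in $A_{\mathcal F}$ is, up to sign, the coefficient of $v^{-\mathbf a_{\mathcal F}}$. So this component preserves $\Lambda$ under left multiplication. By Lemma 1.11 it lies in $\Lambda$.

Thus $t_w$ has integer coordinates in the orthonormal basis of $A$ obtained from all the families. By Lemma 1.5 the squares of these coordinates add up to $1$. Therefore $t_w\in\mathcal B$ for exactly one family.

Since the $t_w$ form a basis of $A$, every element of every $\mathcal B$ is some $\pm t_w$. So $J$ is the sum of the lattices $\Lambda$. We have just seen that this sum contains $1$ and is stable under left multiplication by each $t_w$. ∎

**2.2.** Fix $\mathcal F$. Put $\mathbf c=\mathbf c_{\mathcal F}$, and let $J^{\mathbf c}=\Lambda$ be the corresponding ideal of $J$.

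A *cup diagram* is a set $P$ of $d$ disjoint, noncrossing pairs in $[1,2d+r]$ such that no unpaired point lies between the two points of a pair. We draw the pairs as cups below a line, and the unpaired points as rays going down. Let $\mathcal P_{d,r}$ be the set of cup diagrams.

Let $V_P\subset\mathcal F$ consist of the $d$-element subsets which contain one point of each pair of $P$. (The sums $\bigoplus_{\lambda\in V_P}E^\lambda$ are the constructible representations of [L2, §22].)

Glue $P$ to the mirror image of $P'$. Then $V_P\cap V_{P'}$ is the set of orientations of the resulting curves in which all rays point up. If it is nonempty, it has $2^k$ elements, where $k$ is the number of closed curves.

The non-closed curves of $D_{\mathbf i}$ form a cup diagram $P(\mathbf i)$. By Lemma 1.7, the shapes of the bitableaux with degree sequence $\mathbf i$ are exactly the elements of $V_{P(\mathbf i)}$.

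**Lemma 2.3.** *Every $P\in\mathcal P_{d,r}$ equals $P(\mathbf i)$ for some degree sequence $\mathbf i$ belonging to $\mathcal F$.*

We may assume that $a\mid b$. We argue by induction on $n$, the case $n=0$ being clear. Let $n>0$, and let $o$ be the multiplicity function of $\mathcal F$.

If $o$ is weakly decreasing, then the singles occupy consecutive sites. Also $d\ge1$, since otherwise the bipartition would be empty. So in all cases there are adjacent sites $h,h+2a$ such that either $o(h)<o(h+2a)$, or $h$ and $h+2a$ are singles paired by $P$.

Choose $\lambda\in V_P$. One of the sets $B^\pm(\lambda)$ contains $h+2a$ but not $h$. Moving this element to $h$ removes a box and gives a bipartition $\lambda'$ of $n-1$. Define a cup diagram $P'$ according to the value of $(o(h),o(h+2a))$:

- for $(0,1)$ or $(1,2)$, let $P'=P$;
- for $(0,2)$, add a pair joining the two new singles;
- for $(1,1)$, delete the pair at $h,h+2a$.

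The table in 1.7 shows that $\lambda'\in V_{P'}$. By induction $P'=P(\mathbf i')$ for some $\mathbf i'$. Then $\mathbf i=(\mathbf i',h+a)$ is the degree sequence of a bitableau of shape $\lambda$, and $P(\mathbf i)=P$. ∎

Let $X$ be a finite set with a map $x\mapsto P_x$ to $\mathcal P_{d,r}$. Put $V_{xy}=V_{P_x}\cap V_{P_y}$. For $I\subset[1,2d+r]$ and $\lambda\in\mathcal F$, regarded as a subset of $[1,2d+r]$, put $\chi_I(\lambda)=(-1)^{|\lambda\cap I|}$.

Consider the ring of $X\times X$ matrices whose entries are real functions on $\mathcal F$. When $V_{xy}\neq\emptyset$, let $[x,y,I]$ be the matrix whose only nonzero entry is
$$\big(2^d/|V_{xy}|\big)^{1/2}\,\chi_I\,1_{V_{xy}},$$
in position $(x,y)$. Let $R_{d,r}(X)$ be the $\mathbf Z$-span of these matrices. The distinct ones, taken up to sign, form a basis of it.

**Theorem 2.4.** *There are a finite set $X$, a surjection $X\to\mathcal P_{d,r}$ and a ring isomorphism*
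$$J^{\mathbf c}\xrightarrow{\ \sim\ }R_{d,r}(X)$$
*which carries $\{\pm t_w;\,w\in\mathbf c\}$ onto $\{\pm[x,y,I]\}$. It carries the map $t_w\mapsto t_{w^{-1}}$ to transposition. The number $N_P$ of elements of $X$ over $P$ is determined by the equations*
$$\sum_{P:\ \lambda\in V_P}N_P=\dim E^\lambda\qquad(\lambda\in\mathcal F).\tag{a}$$

For each $\mathbf i$, choose a reference orientation on every closed curve of $D_{\mathbf i}$. The orientations of these curves then form a group $C_{\mathbf i}\cong\{\pm1\}^c$. By Lemma 1.7, a bitableau with degree sequence $\mathbf i$ is a pair $(\lambda,\xi)\in V_{P(\mathbf i)}\times C_{\mathbf i}$. Hence
$$Z_{\mathbf i,\mathbf j}=(V_{P(\mathbf i)}\cap V_{P(\mathbf j)})\times C_{\mathbf i}\times C_{\mathbf j}.$$

Each closed curve of $D_{\mathbf i,\mathbf j}$ gives a $\pm1$-valued function on $Z_{\mathbf i,\mathbf j}$ which records its orientation. Every $\epsilon_k$ is either constant or, up to sign, one of these functions. Each of these functions occurs, since every closed curve contains an arc.

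In the same way, the functions $\chi_{\{j\}}$ are constant or record the orientations of the closed curves which meet the middle line. So, up to sign, the monomials on $Z_{\mathbf i,\mathbf j}$ are exactly the functions $\chi_I\otimes\theta\otimes\theta'$, where $\theta,\theta'$ are characters of $C_{\mathbf i},C_{\mathbf j}$.

Let $X$ be the set of pairs $x=(\mathbf i,\theta)$, and put $P_x=P(\mathbf i)$. This map is surjective by Lemma 2.3. For $\lambda\in V_{P_x}$ set
$$e_x^\lambda=|C_{\mathbf i}|^{-1/2}\sum_{\xi\in C_{\mathbf i}}\theta(\xi)\,e_{(\lambda,\xi)}.$$
For fixed $\lambda$, these vectors are obtained from the $e_{\mathfrak t}$ by an orthogonal change of basis.

In the new bases, the element of $\mathcal B$ defined by $\chi_I\otimes\theta\otimes\theta'$ on $Z_{\mathbf i,\mathbf j}$ has matrix $[x,y,I]$, where $x=(\mathbf i,\theta)$ and $y=(\mathbf j,\theta')$. Theorem 2.1 and Lemma 1.5 now give the isomorphism and its compatibility with transposition.

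Counting the vectors $e_x^\lambda$ gives (a). The set of left ends of the pairs of $P$ determines $P$, and it is the unique member of $V_P$ with least sum. Hence the functions $1_{V_P}$ are linearly independent, and (a) determines the $N_P$. ∎

When P1–P15 hold, $\mathbf c$ is a two-sided cell and $X$ indexes the left cells in $\mathbf c$.

**Corollary 2.5.** (a) *Every $\gamma_{w,w',w''}$ is $0$ or $\pm2^g$ with $g\in\mathbf N$.*

(b) *There is a set $\mathcal D$ of elements of $W$ with square $1$, and there are signs $n_\delta$, such that the $n_\delta t_\delta$ $(\delta\in\mathcal D)$ are orthogonal idempotents with sum $1$.*

(c) *The constant term of $v^{\mathbf a_\lambda}\operatorname{tr}(T_w,E^\lambda)$ is $0$ or $\pm1$. It is nonzero for some $\lambda$ if and only if $w^2=1$.*

A structure constant can be nonzero only for a triple of the form $\pm[x,y,I]$, $\pm[y,z,I']$, $\pm[z,x,I'']$. Let $2^k,2^{k'},2^{k''}$ be the cardinalities of $V_{xy},V_{yz},V_{zx}$. The structure constant is then
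$$\pm2^{(d-k-k'-k'')/2}\sum_{\lambda\in V_{xy}\cap V_{yz}}(\chi_I\chi_{I'}\chi_{I''})(\lambda).\tag{d}$$
The set $V_{xy}\cap V_{yz}$ is empty or is a coset in the group of subsets of $[1,2d+r]$ under symmetric difference. So the sum is $0$ or $\pm2^m$ for some $m$. By Theorem 2.1 the number (d) is an integer. This proves (a), with $2g=d+2m-k-k'-k''$.

For (b), take the elements $[x,x,\emptyset]$, for all families. For (c), note that $[x,y,I]$ is symmetric exactly when $x=y$. Its trace at $\lambda$ is $\delta_{x,y}\chi_I(\lambda)1_{V_{P_x}}(\lambda)$. ∎

**Corollary 2.6.** *The representations $\rho^\lambda$ define a ring isomorphism $\mathbf Z((v))\otimes\mathcal H\to J((v))$.*

By Lemmas 1.11 and 1.12 the image lies in $J((v))$. Multiply by the central unit of $J((v))$ which equals $v^{\mathbf a_{\mathcal F}}$ on the summand belonging to $\mathcal F$. The image of $T_w$ then becomes congruent to $\pm t_w$ modulo $vJ[[v]]$. Such elements form a $\mathbf Z[[v]]$-basis of $J[[v]]$. ∎

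**Theorem 2.7.** *The signs of the $t_w$ $(w\in\mathbf c)$ can be changed so that all structure constants of $J^{\mathbf c}$ are nonnegative if and only if $d=0$ or $r=1$. This is possible for the whole of $J$ if and only if $b/a\notin\{2,3,\dots,n-1\}$.*

If $d=0$, the $[x,y,\emptyset]$ are matrix units.

Let $r=1$. Each pair of a cup diagram joins points of opposite parity, so $\lambda_0=\{2,4,\dots,2d\}$ lies in every $V_P$. Choose the sign of each basis element so that its value at $\lambda_0$ is positive. The sum in 2.5(d) becomes the sum over a coset of a signed character which equals $1$ at a point of that coset. Such a sum is nonnegative.

Now let $d\ge1$ and $r\ge2$. For $j=1,2,3$, let $P_j$ consist of the pair $\{j,j+1\}$ and of $d-1$ fixed pairs on the last $2d-2$ points. Then $V_{P_2}$ meets both $V_{P_1}$ and $V_{P_3}$, while $V_{P_1}\cap V_{P_3}=\emptyset$. Choose $x,y,z\in X$ over $P_1,P_2,P_3$.

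Suppose that some choice of signs gives nonnegative structure constants. Let $u,\bar u,u'$ be the basis elements which are equal up to sign to $[x,y,\emptyset]$, $[y,x,\emptyset]$, $[y,z,\emptyset]$. Then $uu'=0$.

The idempotent $e=[y,y,\emptyset]$ must be a basis element, since $-e$ is the negative of its own square. By 2.5(d), its coefficient in $\bar uu$ is $\pm1$, hence $1$. So $(\bar uu)u'$ is $eu'=u'$ plus a nonnegative combination of basis elements. This contradicts $uu'=0$.

It remains to determine when a family with $d\ge1$ exists, for $b=ra$. Let $j$ be the number of rows of $\lambda^+$. The smallest site not in $B^+$ is $b+a(1-2j)$, and the largest element of $B^-$ is $-b+a(2\lambda_1^--1)$. Thus $d\ge1$ forces $\lambda_1^-+j\ge r+1$, and so $n\ge r+1$. Conversely, if $n\ge r+1$, then the family of $(\emptyset,(n))$ has $d=1$. ∎

In particular, if $d\ge1$ and $r\ge2$, no semisimple monoidal category has Grothendieck ring $J^{\mathbf c}$ with simple objects $\pm t_w$. The first example occurs in type $B_3$ with $b=2a$.

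**Theorem 2.8.** *There are an elementary abelian $2$-group $G$, a finite $G$-set $Y$ and a surjective ring homomorphism $K_G(Y\times Y)\to J^{\mathbf c}$ which sends every irreducible equivariant vector bundle to $0$ or to some $\pm t_w$. If $d\ge1$, the group $G$ can be taken of order $2^{d+r-1}$.*

If $d=0$, take $G=1$ and $Y=X$. Let $d\ge1$ and put $d'=d+r-1$.

Adjoin a set $N$ of $r-1$ new points to the right of $[1,2d+r]$. For $P\in\mathcal P_{d,r}$, define $\hat P\in\mathcal P_{d',1}$ by joining the last $r-1$ unpaired points to the points of $N$ with nested cups. We have $\lambda\cup N\in V_{\hat P}$ if and only if $\lambda\in V_P$. Use the map $x\mapsto\hat P_x$ to form $R_{d',1}(X)$.

A family with invariants $(d',1)$ occurs for equal parameters in type $B_{d'(d'+1)}$. By [BFO], its ring is $K_G(Y'\times Y')$ with $G=(\mathbf Z/2)^{d'}$. Comparing with Theorem 2.4 for that family, we see that the idempotents $[x,x,\emptyset]$ correspond to the $G$-orbits on $Y'$. Thus each orbit is labelled by an element of $\mathcal P_{d',1}$, and every label occurs.

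For each $x\in X$ take a copy of an orbit with label $\hat P_x$, and let $Y$ be the disjoint union of these copies. The multiplication of the $[x,y,I]$ depends only on the labels. Hence $R_{d',1}(X)$ is a ring isomorphic to $K_G(Y\times Y)$, and the two bases agree up to sign.

Restrict the matrix entries of $R_{d',1}(X)$ along $\lambda\mapsto\lambda\cup N$. This is a ring homomorphism. It kills the basis elements in position $(x,y)$ when $V_{xy}=\emptyset$.

Suppose instead that $|V_{xy}|=2^k$. As in 1.8(a), the $j$-th ray of $P_x$ is joined to the $j$-th ray of $P_y$. The new cups therefore create exactly $r-1$ further closed curves, so $|V_{\hat P_x}\cap V_{\hat P_y}|=2^{k+r-1}$. Since $d'-(k+r-1)=d-k$, the normalizing factors agree, and $[x,y,I]$ restricts to $\pm[x,y,I\setminus N]$.

Thus the image is $R_{d,r}(X)$, which is $J^{\mathbf c}$ by Theorem 2.4. ∎
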